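\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\title{Conformal invariance of dimer heights\\ from the invariance principle alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double graph of a weighted planar graph is the superposition of the graph and its dual. We consider perfect matchings on double graphs approximating a bounded simply connected domain, and assume only that the random walk from one vertex converges to Brownian motion up to a time change. We prove that all correlation functions of the height converge to those of the Gaussian free field. We also prove that the height, read in harmonic coordinates, converges to that field in $H^{-s}$ for every $s>0$. The change of coordinates cannot be omitted in general. It is unnecessary for harmonic embeddings, which include isoradial graphs with arbitrary angles. The main estimate is a logarithmic bound on height covariances that holds on every planar graph with an absolute constant.
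\end{abstract}

\section{Introduction}

Critical planar models are expected to have conformally invariant scaling limits that do not depend on the lattice. For a model built from a random walk, the strongest form of this expectation is that the convergence of the walk to Brownian motion is all that matters. Yadin and Yehudayoff \cite{YY} proved such a statement for the loop-erased walk. This paper treats the height function of the dimer model on double, or Temperleyan, graphs.

Kenyon \cite{K00,K01} proved that the height converges to the Gaussian free field (GFF) in Temperleyan domains of the square grid. For isoradial graphs with the critical weights of \cite{K02}, de Tili\`ere \cite{dT} treated the whole plane. Li \cite{Li} treated Jordan domains, assuming that the rhombus angles are uniformly bounded and that the removed vertex lies on a straight piece of the boundary. The angle bound is also assumed in the recent work \cite{Li2} on double-dimer loops.

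The most general earlier theorem we know of is due to Berestycki, Laslier and Ray \cite{BLR}. It gives convergence in $H^{-1-\eta}$ on directed planar graphs, in domains with locally connected boundary. Besides the invariance principle, it requires bounded vertex density and a crossing estimate of Russo--Seymour--Welsh type at every position and every scale down to the mesh. Ray and Yu \cite{RY} developed a weaker quantitative crossing estimate for some random graphs. Chelkak, Laslier and Russkikh \cite{CLR} obtained convergence of correlations on t-embeddings, under two nondegeneracy conditions and assuming bounds on the inverse Kasteleyn matrix and on the correlations near the boundary. Under the invariance principle alone, Dub\'edat and Gheissari \cite{DG} found the limit law of the periods of the height on a torus.

We work with \emph{networks}: finite planar graphs drawn in a domain and carrying a random walk, not necessarily reversible, that is absorbed on the boundary. Precise definitions are in Section~\ref{bg}.

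\begin{assumption}\label{ip}
The simply connected domains $\Omega_n$ are uniformly bounded and converge to a domain $\Omega$ in the Carath\'eodory sense with respect to $z_0\in\Omega$. For each $n$, $\G_n$ is a network in $\Omega_n$. For some vertices $x_n^0$, the walk from $x^0_n$ converges in law, as a curve modulo time parametrization, to Brownian motion from $z_0$ stopped on $\partial\Omega$.
\end{assumption}

Let $h_n$ be the centered height function on the double graph of $\G_n$, with an arbitrary choice of the removed boundary vertex. It is defined on the corners of $\G_n$.

By \emph{harmonic coordinates} we mean uniformly bounded complex functions $\Phi_n$ on the vertices of $\G_n$ that are harmonic at every interior vertex and satisfy $\Phi_n(x)-x\to0$ uniformly on compact subsets of $\Omega$. They always exist: one may take the expected exit point of the walk from $x$. For a face $f$ not touching the boundary, let $P_f$ be the convex hull of the images of its vertices under $\Phi_n$. For the other faces put $P_f=f$. For $z\in\Omega\cap\Omega_n$, choose a face nearest to $z$ among those with $z\in P_f$, and let $\hat h_n(z)$ be the height at one of its corners. The choices are deterministic and measurable, and otherwise arbitrary. Put $\hat h_n(z)=0$ if there is no such face or if $z\notin\Omega\cap\Omega_n$.

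\begin{theorem}\label{main}
Suppose that Assumption~\ref{ip} holds. Let $G_\Omega$ be the Green's function of $\Omega$, and let $\mathcal F$ be the GFF with covariance $G_\Omega$.
\begin{enumerate}
\item[(i)] If corners $c_1^n,\dots,c_k^n$ converge to distinct points $z_1,\dots,z_k\in\Omega$, then
\[
\E\big[h_n(c_1^n)\cdots h_n(c_k^n)\big]\longrightarrow
\sum_{\text{pairings}}\ \prod_{\{i,j\}}\frac1\pi G_\Omega(z_i,z_j).
\]
\item[(ii)] For any harmonic coordinates, $\hat h_n\to\pi^{-1/2}\mathcal F$ in law in $H^{-s}(\R^2)$ for every $s>0$. All moments of $\int\hat h_n\psi$ converge for every bounded measurable $\psi$.
\end{enumerate}
\end{theorem}

Nothing is assumed about crossings, density, degrees, weights or the regularity of $\partial\Omega$. The range $s>0$ is optimal, since $\mathcal F\notin L^2$. If the edges are straight and $\Phi_n(x)=x$ at interior vertices, then one may take $\hat h_n=\one_\Omega h_n$. So on harmonic (Tutte) embeddings, (ii) applies to the height function as it stands. Invariance principles without local regularity are known, for example, for orthodiagonal maps \cite{GJN,BG} and for Tutte embeddings of mated-CRT maps \cite{GMS}. In the setting of \cite{Li} we obtain the following.

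\begin{corollary}\label{iso}
Let $\Omega$ be any bounded simply connected domain. Consider locally finite isoradial graphs of radius $\delta\to0$ with arbitrary rhombus half-angles in $(0,\pi/2)$. In each take a simply connected union of faces contained in $\Omega$, such that these unions eventually cover every compact subset of $\Omega$. Remove any boundary vertex and give the double graph its critical weights. Then the centered height converges in law to $\pi^{-1/2}\mathcal F$ in $H^{-s}(\R^2)$ for every $s>0$.
\end{corollary}

The constant $\pi^{-1/2}$ agrees with \cite{dT,CLR}; the arXiv version of \cite{Li} states half this value. For a general drawing, some change of coordinates is necessary in (ii).

\begin{proposition}\label{cex}
There are straight-line graphs of degree at most $5$ in the unit square whose simple random walks satisfy Assumption~\ref{ip}, but for which $\int h_n\psi$ is not tight for some $\psi\in C_c^\infty(\Omega)$.
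\end{proposition}

Assumption~\ref{ip} says nothing about small scales. We control them with an inequality that needs no hypothesis. Write $\omega_x$ for the law of the boundary edge through which the walk from $x$ exits, and $\|\omega_x-\omega_{x'}\|=\max_I|\omega_x(I)-\omega_{x'}(I)|$ for the total variation distance.

\begin{theorem}\label{logb}
In every network, corners $c,c'$ at interior vertices $x,x'$ satisfy
\[
0\le \E\big[h(c)h(c')\big]\le 8\log\frac{2}{\|\omega_x-\omega_{x'}\|}.
\]
\end{theorem}

By Theorem~\ref{main}(i), the logarithmic order cannot be improved.

For Theorem~\ref{main}(i) we express cumulants as traces by perturbing the Kasteleyn matrix, as in \cite{Du}. In the spirit of \cite{DG}, we compute the traces on spaces of harmonic functions, so no individual entry of the inverse matrix has to be estimated. The new step is to move a cut onto a nodal line, where its contribution is bounded by the local time of a martingale. For Theorem~\ref{logb} we bound the change of a covariance when one boundary edge is revealed, and then explore a double-dimer path. We obtain no rate of convergence, and we do not address the joint convergence with the spanning tree proved in \cite{BLR}.

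\section{Background}\label{bg}

\subsection{Networks and double graphs}

A \emph{network} $\G$ in a simply connected domain has finitely many interior vertices and edges. The edges are simple arcs in the domain that meet only at their ends. Each joins two interior vertices, or joins an interior vertex to the boundary. In the second case it is a \emph{boundary edge}, and it has its own \emph{boundary vertex} at its outer end.

An oriented edge $e$ goes from $e^-$ to $e^+$. The edges leaving an interior vertex carry probabilities $p(e)\ge0$ with sum $1$. They define a walk $X_0,X_1,\dots$, whose $t$-th edge $e_t$ goes from $X_{t-1}$ to $X_t$. The walk stops at a boundary vertex $X_\infty$. We require this to happen almost surely from every starting point.

Collapsing the boundary to one vertex $\partial$ makes $\G$ a connected graph on the sphere. Together with its dual, drawn in any way, it divides the sphere into quadrilaterals. Each quadrilateral is a \emph{corner} $(x,f)$, lying at a vertex $x$ inside a face $f$. Fix a \emph{root corner} $(\partial,f_0)$.

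The \emph{double graph} $\G^D$ has a white vertex for each edge, and a black vertex for each interior vertex and each face other than $f_0$. The half-edge from $e^-$ to the white vertex of $e$ has weight $p(e)$, and dual half-edges have weight $1$. We place $\partial$ at infinity. The corners at $\partial$ and at $f_0$ then form the outer face of $\G^D$.

\subsection{Dimer model}

A random perfect matching $M$ of a weighted graph has probability proportional to the product of its edge weights. By Temperley's bijection \cite{KPW}, matchings of $\G^D$ correspond to spanning trees of $\G$ oriented towards $\partial$, with weight $\prod p(e)$. Each vertex is matched to its outgoing edge. Each face is matched to its outgoing edge in the dual tree oriented towards $f_0$. By Wilson's algorithm \cite{Wi}, the last edge of the branch from $x$ has law $\omega_x$.

A \emph{Kasteleyn matrix} $K$ of a planar bipartite graph is a signed weighted adjacency matrix between the two colours, whose signs multiply to $(-1)^{k+1}$ around each bounded face of degree $2k$. All matchings then contribute to $\det K$ with the same sign \cite{Ka}. We write $K(e)$ for the signed weight of an edge.

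For $\G^D$, orient the edges of $\G$ and identify functions on white vertices with $1$-forms $\alpha$, that is, antisymmetric functions on oriented edges. Define
\begin{equation}\label{K}
(K\alpha)(x)=\sum_{e^-=x}p(e)\alpha(e),\qquad (K\alpha)(f)=\sum_{e\in\partial f}\alpha(e),
\end{equation}
where $\partial f$ is oriented with $f$ on its left. The signs around each corner multiply to $-1$, so this is a Kasteleyn matrix.

\subsection{Height function}

In a planar bipartite graph, orient the edges from white to black. For a function $W$ on faces, let $\nabla W(e)$ be its value on the left of $e$ minus its value on the right. The flows $\nabla W$ are exactly the divergence-free flows. For a dual path $\gamma$, let $a_\gamma(e)$ be the signed number of times it crosses $e$, counted positively when the white end is on the left of $\gamma$. Then $\sum_ea_\gamma(e)\nabla W(e)$ is the increment of $W$ along $\gamma$.

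The \emph{centered height} $h$ vanishes on the outer face and satisfies
\[
\nabla h(e)=\one_{e\in M}-\PP(e\in M).
\]
Two independent matchings form loops and double edges. Given the loops, the difference of the two heights is a sum of indicators of their interiors with independent fair signs. Hence
\begin{equation}\label{loops}
\E[h(c)h(c')]=\tfrac12\,\E\,\#\{\text{loops surrounding both $c$ and $c'$}\}.
\end{equation}

\subsection{Harmonic function}

Put $dg(e)=g(e^+)-g(e^-)$. A function $g$ is \emph{harmonic} at $x$ if $\sum_{e^-=x}p(e)\,dg(e)=0$. It is harmonic in a region if it is harmonic at all interior vertices there. We use the maximum principle in the following form. From any vertex $y$ of the region there is a path on which $g\ge g(y)$, and which leaves the region or reaches the boundary.

In the continuum, let $g$ be harmonic on part of the upper half-plane $\HH$ and locally constant on $\R$. We write $g'=2i\,\partial g/\partial z$ for the derivative of a holomorphic function with imaginary part $g$. It extends across $\R$ by reflection.

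\subsection{Gaussian free field}

The Dirichlet Green's function is normalized by $G_\Omega(z,z')=-\frac1{2\pi}\log|z-z'|+O(1)$, and is extended by zero outside $\Omega$. The GFF $\mathcal F$ is the centered Gaussian distribution with covariance kernel $G_\Omega$. It belongs to $H^{-s}(\R^2)$ for every $s>0$.

\section{Convergence of discrete observables}\label{obs}

In this section and the next, Assumption~\ref{ip} is in force.

\subsection{Discrete approximation}

Let $\phi_n$ and $\phi$ map $\Omega_n$ and $\Omega$ conformally onto the unit disc, normalized at $z_0$. Then $\phi_n\to\phi$ locally uniformly. By Wolff's length--area lemma \cite[Section 2.2]{Po}, connected sets $E\subset\Omega_n$ satisfy $\diam\phi_n(E)\le\varpi(\diam E)$, where $\varpi(0+)=0$ and $\varpi$ does not depend on $n$. So $\phi_n(\G_n)$ is a network in the disc.

The mapped walk converges to the mapped Brownian motion. Indeed, a Brownian path splits into a part that is compact in $\Omega$ and a final part of small diameter. The first is handled by $\phi_n\to\phi$ and the second by $\varpi$.

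It is enough to prove Theorem~\ref{main}(i) along a further subsequence of any subsequence. After a convergent sequence of M\"obius maps, we may therefore assume that $\Omega_n=\HH$ and that the root corner touches $\infty$. Distances between curves and the balls $B(z,r)\subset\overline\HH$ refer to the spherical metric.

The next lemma uses the planarity argument of \cite{YY}; see also \cite{Uc}. It rests on the fact that two paths of the graph which cross must share a vertex.

\begin{lemma}\label{reg}
\begin{enumerate}
\item[(a)] The largest diameter of a face tends to $0$.
\item[(b)] If $x_n\to z\in\overline\HH$, the walk from $x_n$ converges to Brownian motion from $z$.
\item[(c)] Let $O\subset\overline\HH$ be relatively open. Let $g_n$ be uniformly bounded, harmonic in $O$, and zero at the boundary vertices in $O$. Then a subsequence converges, uniformly on compact subsets of $O$, to a harmonic function vanishing on $O\cap\partial\HH$.
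\item[(d)] Let $\sigma$ be a segment from $\R$ to $z\in\HH$. Let $W\subset U$ be its Euclidean neighborhoods in $\overline\HH$ of radii $a$ and $2a$, and let $y_n\to z$. There is $C$ such that, for large $n$, every $g\ge0$ that is harmonic in $U$ and zero at boundary vertices satisfies $\max_Wg\le Cg(y_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For large $n$, the walk from $x_n^0$ has positive probability of following within $\epsilon$ any given polygonal path to the boundary. Finitely many such trajectories cut $\HH$ into pieces of diameter $O(\epsilon)$. Each face lies in one piece.

For (b) and (c), fix $z\in\overline\HH$, and let $B_n$ be balls of a fixed radius whose centers tend to $z$. Let $g_n$ be uniformly bounded and harmonic in $B_n$. If $z\in\partial\HH$, suppose that the boundary values of $g_n$ near $z$ are given by a fixed continuous function $\varphi$. Let $Y$ be the walk from $x^0_n$, conditioned to visit $B(z,\rho)$ and observed from its first visit. Let $\tau$ be the time at which $Y$ leaves $B_n$ or stops. We claim that
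\begin{equation}\label{osc}
\lim_{\rho\to0}\limsup_{n\to\infty}\max_{y\in B(z,\rho)}\big|g_n(y)-\E g_n(Y_\tau)\big|=0.
\end{equation}
Below, $o(1)$ refers to this double limit. By symmetry it suffices to bound $g_n(y)$ from above. Take a path $\pi$ from $y$ on which $g_n\ge g_n(y)$, as in the maximum principle.

If $z\in\HH$, then with probability $1-o(1)$ the walk $Y$ surrounds $B(z,\rho)$ before time $\tau$, and so meets $\pi$. Optional stopping gives $\E g_n(Y_\tau)\ge g_n(y)-o(1)$.

If $z\in\partial\HH$, then $\E|g_n(Y_\tau)-\varphi(z)|=o(1)$. If $\pi$ stays in $B(z,3\rho)$, it ends on the boundary there, and $g_n(y)\le\varphi(z)+o(1)$. Suppose instead that $\pi$ leaves $B(z,3\rho)$. With probability at least $c>0$, independent of $\rho$, two independent copies of $Y$ stay in $B(z,3\rho)$, cross each other, and end on opposite sides of $z$, so as to separate $B(z,\rho)$ from the outside of $B(z,3\rho)$. Thus $Y$ meets $\pi$ by time $\tau$ with probability at least $c/2$. Given this event, the mean of $g_n(Y_\tau)$ is at least $g_n(y)$. Again $g_n(y)\le\varphi(z)+o(1)$. This proves \eqref{osc}.

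(b) Apply \eqref{osc} to $g_n(y)=\E_y\varphi(X_\tau)$ with $B_n=B(x_n,r)$. It shows that the exit law from $B(x_n,r)$ converges to the Brownian one. By the Markov property, the sequence of successive exit points from such balls converges too. Letting $r\to0$ gives convergence of the curves.

(c) By \eqref{osc} the functions are asymptotically equicontinuous. By (b) their limits have the mean value property.

(d) If $y\in W$ and $g(y)>0$, there is a path from $y$ to the outside of $U$ on which $g\ge g(y)$. By (b), with probability at least $c>0$, two independent walks from $y_n$ stay in $U$ and together separate $W$ from the outside of $U$. Hence $g(y_n)\ge cg(y)/2$.
\end{proof}

Apply \eqref{osc} to $\Phi_n(x)=\E_xX_\infty$, with $X_\infty$ taken in the original coordinates. Since Brownian motion is a martingale, we get $\Phi_n(x)-x\to0$ on compact subsets of $\Omega$. So harmonic coordinates exist.

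\subsection{The operator of a cut}

Let $\sigma$ be a segment oriented from $\zeta\in\R$ to $z\in\HH$, and let $W$ be a neighborhood of $\sigma$ as in Lemma~\ref{reg}(d). Let $(x,f)$ be a corner of $\G_n$ tending to $z$.

We choose a path $\gamma$ of adjacent corners, called the \emph{cut}. It starts at the root corner and turns about $\partial$, moving along $\R$ from $-\infty$ to near $\zeta$. It then follows $\sigma$ within distance $o(1)$ to $(x,f)$. Only this second part crosses edges of $\G^D$. Let $V$ be the matrix obtained from \eqref{K} by multiplying the weight of each edge of $\G^D$ by $a_\gamma$.

Also choose a segment $\sigma_n\to\sigma$ that joins $\R$ to a point $o$ of $f$ and avoids all vertices. Let $\varepsilon(e)$ be the algebraic number of times an oriented edge $e$ of $\G_n$ crosses $\sigma_n$ from right to left.

\begin{lemma}\label{cut}
Let $g$ be harmonic in $W$ and zero at boundary vertices. Put $\tilde g=g-g(x)$ and
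\begin{equation}\label{u}
u(y)=\E_y\Big[\sum_{t\ge1}\varepsilon(e_t)\,\tilde g(X_t)+g(x)\one\{X_\infty\text{ is to the left of }\sigma_n\}\Big].
\end{equation}
Then $K^{-1}V\,dg=-du$ outside an $o(1)$-neighborhood of $\sigma$.
\end{lemma}

\begin{proof}
The cut has two kinds of steps. A step inside a face, from a corner at $y$ to a corner at $y'$, contributes $g(y)-g(y')$ to $V\,dg$ at that face. A step $s$ about a vertex $y_s$ crosses an edge $e$ with $e^-=y_s$. Let $\varepsilon_s$ be the $1$-form supported on this edge, with $\varepsilon_s(e)=1$ if $e$ crosses the cut from right to left and $\varepsilon_s(e)=-1$ otherwise. If $y_s\ne\partial$, the step contributes $p(e)\varepsilon_s(e)\,dg(e)$ to $V\,dg$ at $y_s$. Put
\[
\varepsilon_\gamma=\sum_s\varepsilon_s,\qquad
\alpha=\sum_s\tilde g(y_s)\,\varepsilon_s,\qquad
u_\gamma(y)=\E_y\sum_t\varepsilon_\gamma(e_t)\tilde g(X_t).
\]

We check that $K(-\alpha-du_\gamma)=V\,dg$. Suppose the cut enters a face at $y_{\rm in}$ and leaves it at $y_{\rm out}$. This visit contributes $g(y_{\rm in})-g(y_{\rm out})$ to both sides. The same holds for the last visit with $y_{\rm out}=x$, because $\tilde g(x)=0$. At an interior vertex $y$, the left side equals
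\[
\sum_s\sum_{e^-=y}p(e)\varepsilon_s(e)\big(\tilde g(e^+)-\tilde g(y_s)\big).
\]
Steps with $y_s=e^+$ contribute nothing, and steps with $y_s=y$ give $(V\,dg)(y)$.

Let $\varepsilon_\R$ be $-1$ on the outward boundary edges ending to the left of $\sigma_n$, and $0$ on other edges. The forms $\varepsilon_\gamma$ and $\varepsilon+\varepsilon_\R$ have the same circulation around every face. Hence they differ by $d\theta$, where $\theta$ is supported on interior vertices near $\sigma$. Since $\tilde g$ is harmonic there,
\[
\E_y\sum_td\theta(e_t)\,\tilde g(X_t)=\E_y\sum_t d(\theta\tilde g)(e_t)=-\theta(y)\tilde g(y).
\]
So $u_\gamma=u$ at interior vertices away from $\sigma$. Away from $\sigma$ we also have $\alpha=-g(x)\varepsilon_\R$, which accounts for the boundary values of $u$.
\end{proof}

\subsection{Near the end of the cut}

Near $o$ the walk may wind an arbitrarily large number of times. The factor $\tilde g$ compensates for this. In the next two lemmas, the functions $g_n$ are as in Lemma~\ref{cut}, are uniformly bounded on $W$, and converge locally uniformly there to $g$.

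Fix $r$ such that the closed Euclidean disc of radius $3r$ about $z$ lies in $W\cap\HH$. Let $S$ be the circle of radius $2r$ about $o$, and let $\tau$ be the first $t$ for which $e_t$ meets $S$.

\begin{lemma}\label{nodal}
There is $C$ such that, for every $\rho>0$ and all large $n$,
\[
\Big|\E_y\sum_{t\le\tau}\varepsilon(e_t)\tilde g_n(X_t)\Big|\le C
\qquad\text{whenever }\rho\le|y-z|\le r.
\]
\end{lemma}

\begin{proof}
Let $R$ be the radial segment from $y$ to $S$. Let $\ell$ be a linear function with unit gradient in the direction of $R$, and let $\ell_n$ be its discrete harmonic extension into the disc of radius $3r$. By Lemma~\ref{reg}(b), $\ell_n-\ell\to0$ locally uniformly, and uniformly in the direction.

For a large constant $\lambda$ independent of $\rho$, write $\tilde g_n$ as the difference of $\tilde g_n+\lambda(\ell_n-\ell_n(x))$ and $\lambda(\ell_n-\ell_n(x))$. For large $n$, each of these is a uniformly bounded harmonic function $k$ such that $k(x)=0$, and $k>0$ at all vertices of the faces whose closures meet $R$. It suffices to prove the bound for such a function.

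Call an edge \emph{nodal} if $k(e^-)k(e^+)\le0$. Some dual path from $f$ reaches beyond $S$ and crosses only nodal edges. Otherwise the faces reachable in this way would lie inside $S$. The outer boundary of their union would be a connected set of non-nodal edges, so $k$ would have one strict sign on it. The walk from $x$ must meet this set, which contradicts $k(x)=0$.

Take such a dual path without repeated faces, draw it from $o$, and stop it when it first meets $S$. Call it $\gamma^*$, and let $\varepsilon^*$ be its crossing form. Then $|\varepsilon^*|\le1$. Moreover $\gamma^*$ avoids $R$, since every face it visits has a vertex with $k\le0$.

The part of $\sigma_n$ inside $S$, followed by $\gamma^*$, is a curve from $S$ to $S$ that avoids $R$. Up to its first point on $S$, the trajectory of the walk is homotopic in the disc to $R$ followed by an arc of $S$. Its intersection number with that curve is therefore bounded, and the rest of the edge $e_\tau$ adds a bounded amount. So $N=\sum_{t\le\tau}(\varepsilon+\varepsilon^*)(e_t)$ is bounded by an absolute constant. Since $k(X_t)$ is a martingale,
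\[
\E_y\sum_{t\le\tau}(\varepsilon+\varepsilon^*)(e_t)\,k(X_t)=\E_y[Nk(X_\tau)]=O(1).
\]

Finally, $|b|\one_{ab\le0}\le|b|-|a|-\operatorname{sgn}(a)(b-a)$ for real $a,b$, with $\operatorname{sgn}0=0$. Apply this with $a=k(X_{t-1})$ and $b=k(X_t)$, and sum over $t$. As $\varepsilon^*$ is supported on nodal edges,
\[
\E_y\sum_{t\le\tau}|\varepsilon^*(e_t)k(X_t)|\le\E_y|k(X_\tau)|=O(1).\qedhere
\]
\end{proof}

\subsection{Convergence to the Cauchy integral}

Let $\Sigma$ be the union of $\sigma$ and its mirror image, oriented from $\bar z$ to $z$. Let $u_n$ be given by \eqref{u} with $g_n$ in place of $g$.

\begin{lemma}\label{cauchy}
The functions $u_n$ converge uniformly on compact subsets of $(\HH\cup\R)\setminus\sigma$. The limit $u$ is harmonic, is constant on each component of $\R\setminus\{\zeta\}$, and satisfies
\begin{equation}\label{C}
-u'(y)=\frac1{2\pi i}\int_\Sigma\frac{g'(s)\,ds}{s-y}.
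\end{equation}
\end{lemma}

\begin{proof}
We first bound $u_n$. Start the walk at distance at least $r/2$ from $z$ and divide it into moves. From a point $y$ with $|y-z|\le r$, a move lasts until $\tau$. Its expected contribution to \eqref{u} is bounded by Lemma~\ref{nodal}.

From any other point $y$, a move lasts until the walk leaves $B(y,r')$ or stops, where $r'$ is a small constant. During such a move the total crossing number $N$ of $\sigma_n$ lies in $\{0,\pm1\}$. If a crossing is possible, then the move stays in $W$, and its expected contribution is the mean of $N\tilde g_n$ at its end. This is bounded as well.

Every move ends at distance at least $r/2$ from $z$, and every move but the last has diameter bounded below. By Lemma~\ref{reg}(b) there is $m$ such that, for large $n$ and from any starting point, the walk stops within $m$ moves with probability at least $1/2$. So the expected number of moves is bounded. One more use of Lemma~\ref{nodal} gives
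\[
\limsup_n\max_{|y-z|\ge\rho}|u_n(y)|\le C,\qquad\text{with $C$ independent of $\rho$.}
\]

The function $u_n$ is harmonic away from $\sigma_n$, with boundary values $g_n(x)$ on the left and $0$ on the right. Near any point of $\sigma\setminus\{z\}$, the function $u_n+\one_{\rm left}\tilde g_n$ is harmonic and has zero boundary values. By Lemma~\ref{reg}(c), subsequential limits $u$ exist. They are bounded and have the same properties, with $\tilde g=g-g(z)$.

Let $v$ be the imaginary part of a primitive, on $\HH\setminus\sigma$, of the right side of \eqref{C}. That expression is real on $\R$, is $O(1/y)$ at infinity, and has at most a logarithmic singularity at $z$. So $v$ is bounded, continuous at $z$, and constant on both half-lines. By Plemelj's formula, $v-\one_{\rm left}\tilde g$ extends harmonically across $\sigma\setminus\{z\}$, up to and including $\zeta$.

Thus $u+v$ is bounded and harmonic on $\HH\setminus\{z\}$, with a constant value on $\R$. It is therefore constant, which gives \eqref{C}. The boundary value $0$ on the right determines $u$, so the whole sequence converges.
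\end{proof}

\section{Conformal invariance}

Let $z_1,\dots,z_k\in\HH$ be distinct, with $k\ge2$. Join them to $\R$ by disjoint parallel segments $\sigma_i$. Define $V_i,\Sigma_i,W_i,U_i$ as in Section~\ref{obs}, with $a$ so small that the $3a$-neighborhoods of the segments are disjoint.

\begin{lemma}\label{trace}
With $s_{k+1}=s_1$,
\[
\Tr\big(K^{-1}V_1\cdots K^{-1}V_k\big)\longrightarrow
\frac1{(2\pi i)^k}\int_{\Sigma_1}\!\!\cdots\!\int_{\Sigma_k}\prod_{j=1}^k\frac{ds_j}{s_{j+1}-s_j}.
\]
\end{lemma}

\begin{proof}
Let $E_i$ be the set of interior vertices outside $U_i$ that are adjacent to $U_i$. Let $\mathcal H_i$ be the space of functions on $U_i\cup E_i$ that are harmonic in $U_i$, with value zero at all boundary vertices. Such a function is determined by its values on $E_i$, and these are arbitrary.

For $j\ne i$, a form in the range of $K^{-1}V_j$ is annihilated by $K$ on the $3a$-neighborhood of $\sigma_i$. By \eqref{K}, its restriction to the edges at vertices of $U_i$ is the differential of a unique element of $\mathcal H_i$. Define $A_{ij}:\mathcal H_j\to\mathcal H_i$ by $d(A_{ij}g)=K^{-1}V_j\,dg$. Since $V_i$ reads only edges near $\sigma_i$, cyclicity shows that the trace in the lemma is the trace of
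\[
T_n=A_{12}A_{23}\cdots A_{k1}:\mathcal H_1\to\mathcal H_1.
\]

Suppose that $g_n\in\mathcal H_1$ are bounded on $W_1$ and converge there to $g$. By Lemmas~\ref{cut} and~\ref{cauchy}, $T_ng_n$ converges uniformly to
\[
Tg=\int_{\Sigma_1}g'(s)\,t_s\,ds .
\]
Here $t_s$ is the complex-valued harmonic function near $\overline U_1$ that vanishes on $\R$ and satisfies
\[
t_s'(y)=\frac1{(2\pi i)^k}\int_{\Sigma_2}\!\!\cdots\!\int_{\Sigma_k}
\frac{ds_2\cdots ds_k}{(s_2-y)(s_3-s_2)\cdots(s-s_k)}.
\]
Combining this with the compactness in Lemma~\ref{reg}(c), we find $\epsilon(\eta)\to0$ as $\eta\to0$ such that, for each $\eta$ and all large $n$,
\begin{equation}\label{equi}
|T_ng(v)-T_ng(v')|\le\epsilon(\eta)\max_{W_1}|g|
\qquad(g\in\mathcal H_1,\ |v-v'|\le\eta).
\end{equation}

For $v\in E_1$, let $H_v\in\mathcal H_1$ be the probability of leaving $U_1$ at $v$. Then $\Tr T_n=\sum_v(T_nH_v)(v)$. Lemma~\ref{reg}(d) gives
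\begin{equation}\label{nuc}
\sum_v\max_{W_1}H_v\le C\sum_vH_v(y_n)\le C.
\end{equation}
Take a finite continuous partition of unity $(\varphi_j)$ near $\partial U_1\cap\HH$ with supports of diameter less than $\eta/2$. Take vertices $v_j\in E_1$ converging to points of these supports. By \eqref{equi} and \eqref{nuc},
\[
\Tr T_n=\sum_j\Big(T_n\sum_v\varphi_j(v)H_v\Big)(v_j)+O(\epsilon(\eta)).
\]

Let $H(\cdot,dv)$ be Brownian harmonic measure in $U_1$, restricted to $\partial U_1\cap\HH$. By Lemma~\ref{reg}(b), the inner sum converges to $\int\varphi_j(v)H(\cdot,dv)$. Letting $n\to\infty$ and then $\eta\to0$ yields
\[
\lim_n\Tr T_n=\int_{\Sigma_1}\Big(\int t_s(v)H(\cdot,dv)\Big)'(s)\,ds=\int_{\Sigma_1}t_s'(s)\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Multiply the weight of each edge $e$ of $\G_n^D$ by $\exp\sum_i\theta_ia_{\gamma_i}(e)$, and call the resulting matrix $K_\theta$. Up to a linear function of $\theta$, the cumulant generating function of the heights $h_n(c_i^n)$ is $\log(\det K_\theta/\det K)$. The cuts cross disjoint sets of edges. So the joint cumulant of the $k$ heights equals
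\[
(-1)^{k-1}\sum_{\text{cyclic orders }(i_1,\dots,i_k)}\Tr\big(K^{-1}V_{i_1}\cdots K^{-1}V_{i_k}\big).
\]

The rest is the computation of \cite{K00,K01}. For $k=2$, Lemma~\ref{trace} gives the limit
\[
-\frac1{4\pi^2}\int_{\Sigma_1}\int_{\Sigma_2}\frac{ds_1\,ds_2}{(s_1-s_2)^2}
=\frac1{2\pi^2}\log\Big|\frac{z_1-\bar z_2}{z_1-z_2}\Big|=\frac1\pi G_\HH(z_1,z_2).
\]
For $k\ge3$, fix a cyclic order of $2,\dots,k$ and insert $1$ in each of its gaps. Since
\[
\frac1{(s_1-s_a)(s_b-s_1)}=\frac1{s_b-s_a}\Big(\frac1{s_1-s_a}-\frac1{s_1-s_b}\Big),
\]
the sum of the integrands telescopes to zero. The moment--cumulant formula and the conformal invariance of the Green's function finish the proof.
\end{proof}

\section{Covariance of heights}

This section does not use Assumption~\ref{ip}. Its two lemmas hold for the dimer model on any finite planar bipartite graph.

\subsection{Revealing a boundary edge}

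\begin{lemma}\label{key}
Let $e_0$ be an edge on the outer face with $0<\PP(e_0\in M)<1$. Let the subscripts $1$ and $0$ denote conditioning on $e_0\in M$ and on $e_0\notin M$. Put $\mu(c)=\E_1h(c)-\E_0h(c)$. Then $\mu$ does not change sign, $|\mu|\le1$, and for all faces $c,c'$,
\[
\big|\Cov_1(h(c),h(c'))-\Cov_0(h(c),h(c'))\big|\le\min(|\mu(c)|,|\mu(c')|).
\]
\end{lemma}

The Markov chain used in the proof is a one-dimensional version of the walk on a T-graph of Kenyon and Sheffield \cite{KS}. Primitives of products such as \eqref{grad} also play a central role in \cite{CLR}.

\begin{proof}
\emph{Reductions.} Delete the edges of probability zero. The height is a sum of independent contributions from the remaining components, so we keep only the component of $e_0=w_0b_0$. This graph is connected, and each of its edges lies in a perfect matching. Such a graph has no cut vertex, and it still has a perfect matching after any white vertex and any black vertex are removed \cite[Section 4.1]{LP}.

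Let $K_0$ be a real Kasteleyn matrix with white rows, in which the weight of $e_0$ is set to zero. Put
\[
F=K_0^{-1}(\cdot,w_0),\qquad H=K_0^{-1}(b_0,\cdot),\qquad \kappa=K_0^{-1}(b_0,w_0).
\]
By Cramer's rule, $F$ and $H$ vanish nowhere for generic weights. By continuity we may assume that this is the case.

The odds of the event $e_0\in M$ equal $K(e_0)\kappa$. Differentiating their logarithm with respect to the logarithm of the weight of $e=wb$ gives
\begin{equation}\label{grad}
\nabla\mu(e)=-H(w)K(e)F(b)/\kappa\quad(e\ne e_0),\qquad\text{while }\nabla\mu(e_0)=1.
\end{equation}
Let $c_0$ be the outer face and $c_1$ the other face at $e_0$. After reflecting the plane if necessary, $\mu(c_0)=0$ and $\mu(c_1)=1$.

\emph{A Markov chain.} Let $c\ne c_0,c_1$ be a face of degree $2k$. Multiply the increments of $\mu$ from $c$ across its $2k$ edges. Half of these edges have $c$ on their left, and each value of $F$ and $H$ occurs twice. By \eqref{grad}, the product has sign $(-1)^k(-1)^{k+1}=-1$.

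Group the edges in pairs by their black vertices. Some pair has a negative product. So there are a black vertex $b(c)$ and two neighbors $c_\pm$ of $c$, across edges at $b(c)$, with $\mu(c_-)<\mu(c)<\mu(c_+)$. Let $Q$ be the chain that jumps from $c$ to $c_\pm$ with the probabilities making $\mu$ a martingale, and that stops at $c_0$ and $c_1$. It stops almost surely, because $\mu$ can increase at each step. Hence $0<\mu<1$ away from $c_0,c_1$. Every other face is joined to $c_0$ and to $c_1$ by dual paths on which $\mu$ is strictly monotone.

\emph{A formula for the difference.} The heights at $c_0$ and $c_1$ are constant under both conditionings. So assume that $c,c'\notin\{c_0,c_1\}$ and that $\ell:=\mu(c')\le\mu(c)$. Take increasing dual paths $\gamma$ from $c$ to $c_1$ and $\gamma'$ from $c_0$ to $c'$. They cross disjoint sets of edges, and neither crosses $e_0$.

Let $V,V'$ be obtained from $K_0$ by multiplying the weights by $a_\gamma,a_{\gamma'}$. Tilt the weights by $\exp(\theta a_\gamma+\theta'a_{\gamma'})$ and compute $\partial_\theta\partial_{\theta'}\log|\kappa|$ at $0$. The result is
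\begin{equation}\label{diff}
\Cov_0(h(c),h(c'))-\Cov_1(h(c),h(c'))=J+J'-\ell(1-\mu(c)),
\end{equation}
where
\[
J=HVK_0^{-1}V'F/\kappa,\qquad J'=HV'K_0^{-1}VF/\kappa.
\]
We show that $0\le J\le\ell(1-\mu(c))$. Exchanging the colours and reflecting the plane preserves $\mu$ and turns $J$ into $J'$. So $J'$ obeys the same bounds, and the lemma then follows from \eqref{diff}.

\emph{The bound on $J$.} Continue $\gamma'$ by an increasing path to $c_1$, and close it across $e_0$. This gives a simple dual cycle. Let $\chi$ be the indicator of the vertices on its left. The crossing number of the cycle with an edge $wb$ is $\chi(w)-\chi(b)$, and $\chi(b_0)=1$.

Put $Z=\min(\mu,\ell)$ and $r(b)=(K_0^{-1}V'F)(b)/F(b)$. Define a flow by
\[
\beta(e)=r(b)\nabla\mu(e)+\chi(b)\nabla Z(e)\quad(e=wb\ne e_0),\qquad\beta(e_0)=0.
\]
We claim that $\beta$ is divergence-free. At a white vertex $w$, the first terms add up to $\sum_{e\ni w}a_{\gamma'}(e)\nabla\mu(e)$ by \eqref{grad}. For the second terms, summing over all edges at $w$ including $e_0$,
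\[
\sum_{e\ni w}\chi(b)\nabla Z(e)=\sum_{e\ni w}(\chi(b)-\chi(w))\nabla Z(e)
=-\sum_{e\ni w}a_{\gamma'}(e)\nabla\mu(e)+\ell\one_{w=w_0}.
\]
Here we used that $Z=\mu$ on $\gamma'$ and that $Z$ is constant on its continuation. The last term is exactly the contribution of $e_0$, so the divergence of $\beta$ at $w$ is zero. At a black vertex $b\ne b_0$ it is clearly zero. The total divergence vanishes, so it is zero at $b_0$ too.

Thus $\beta=\nabla W$ with $W(c_0)=W(c_1)=0$. Since $Z$ is constant on $\gamma$, summing $\beta$ along $\gamma$ and using \eqref{grad} gives $J=W(c)$. Both jumps of the chain from a face $y$ cross edges at $b(y)$. Therefore
\[
(I-Q)W(y)=\chi(b(y))\,(I-Q)Z(y).
\]
By concavity, $(I-Q)Z\ge0$. So $W$ and $Z-\ell\mu-W$ are superharmonic for $Q$, and both vanish at $c_0$ and $c_1$. Hence $0\le W\le Z-\ell\mu$. At the face $c$ this is the required bound.
\end{proof}

We apply Lemma~\ref{key} while revealing edges one at a time. An absent edge is deleted, and a present edge is deleted together with its ends. The unrevealed part is again a dimer model. We always reveal an edge on the outer face of the current graph.

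Fix two faces of the original graph. Let $m_t,m_t'$ be the conditional means of their heights after $t$ steps, and let $C_t$ be the conditional covariance. Let $\xi$ be the indicator of the next edge minus its conditional probability, and let $v$ be the conditional variance of $\xi$. The law of total covariance gives
\begin{equation}\label{step}
m_{t+1}=m_t+\xi\mu,\qquad m'_{t+1}=m_t'+\xi\mu',\qquad C_{t+1}=C_t-q_t+\xi\Delta,
\end{equation}
where $\mu,\mu',\Delta$ are known at time $t$ and $q_t=v\mu\mu'$. If $v=0$, take $\mu=\mu'=\Delta=0$. By Lemma~\ref{key},
\begin{equation}\label{bounds}
|\mu|,|\mu'|,|\Delta|\le1,\qquad 0\le v\Delta^2\le q_t,\qquad v|\Delta|(|\mu|+|\mu'|)\le2q_t.
\end{equation}

\subsection{Higher moments}

\begin{lemma}\label{mom}
For each $k\ge2$ there is $A_k$, depending only on $k$, such that for all real coefficients $\nu(c)$,
\[
\Big\|\sum_c\nu(c)h(c)\Big\|_{L^k}^2\le A_k\sum_{c,c'}|\nu(c)\nu(c')|\,\big(1+\E[h(c)h(c')]\big).
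\]
\end{lemma}

\begin{proof}
Reveal the whole matching as above. We have $e^u\le1+u+\frac34u^2$ for $|u|\le1$. So \eqref{step} and \eqref{bounds} show that $\exp(C_t+\frac14\sum_{j<t}q_j)$ is a supermartingale. At the end $C_t=0$. Hence the nonnegative variable $q(c,c')=\sum_tq_t$ satisfies $\E e^{q(c,c')/4}\le e^{C_0}$. It follows that $\|q(c,c')\|_{L^{k/2}}\le A_k'(1+C_0)$.

The Doob martingale of $X=\sum\nu(c)h(c)$ has increments at most $\sum|\nu(c)|$ in absolute value. Its predictable quadratic variation is $\langle X\rangle=\sum\nu(c)\nu(c')q(c,c')$. Burkholder's inequality \cite[Theorem 21.1]{Bu} bounds $\|X\|_{L^k}$ by a constant times the sum of the $L^k$ norms of $\langle X\rangle^{1/2}$ and of the largest increment. Minkowski's inequality now gives the claim.
\end{proof}

\subsection{The logarithmic bound}

\begin{proof}[Proof of Theorem~\ref{logb}]
The lower bound follows from \eqref{loops}.

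\emph{A second root.} Let $u(y)$ be the expected number of visits to $y$ from $x$, minus the same number from $x'$. Then $u=\one_x-\one_{x'}+uP$, where $P$ is the transition matrix on interior vertices. Suppose a connected component $A$ of $\{u>0\}$ does not contain $x$. Then $u\one_A\le(u\one_A)P^j\to0$ as $j\to\infty$, which is impossible. So $\{u>0\}$ is connected, and likewise $\{u<0\}$.

For an outward boundary edge, $\omega_x(e)-\omega_{x'}(e)=u(e^-)p(e)$. By planarity, these numbers cannot have signs $+,-,+,-$ in cyclic order. So the total variation distance is attained on an arc of boundary edges. This arc, or its complement, is a difference of two arcs starting at the root. Hence there is a corner $(\partial,f_1)$ such that the arc $I$ from the root to it satisfies
\begin{equation}\label{arc}
|\omega_x(I)-\omega_{x'}(I)|\ge\tfrac12\|\omega_x-\omega_{x'}\|.
\end{equation}

\emph{A double-dimer path.} Let $M$ and $M'$ be independent matchings of the double graphs rooted at $f_0$ and at $f_1$. Their union consists of loops, double edges, and a path from $f_0$ to $f_1$, which is trivial if $f_0=f_1$. Close this path through the two root corners and $\partial$. Let $\Lambda$ be the side of the closed curve that contains the outer ends of the edges of $I$.

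The flow $\one_{M'}-\one_M$, closed up in the same way, is a gradient. With a deterministic choice of sign and additive constant, its potential is
\[
\Theta=\one_\Lambda+\sum_{\text{loops}}\pm\one_{\text{interior}} .
\]
Given the path and the loops, the signs are independent and fair. Up to sign, $\Theta-\E\Theta$ is the difference of the two centered heights.

The mean of $\Theta$ depends only on the marginal laws of $M$ and $M'$. To compute it, we may build both from the same spanning tree. Then there are no loops, and the path lies in the dual tree. So $c\subset\Lambda$ exactly when the branch from $x$ ends in $I$. Returning to independent matchings, we get
\[
\PP(c\subset\Lambda)=\E\Theta(c)=\omega_x(I),
\]
and similarly for $c'$. Let $\mathcal S$ be the event that exactly one of $c,c'$ lies in $\Lambda$. By \eqref{arc},
\begin{equation}\label{sep}
\PP(\mathcal S)\ge\tfrac12\|\omega_x-\omega_{x'}\|.
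\end{equation}

\emph{Exploring the path.} Reveal the path starting from $f_0$. At a black tip, test the edges of $M'$. At a white tip, test the edges of $M$. In both cases proceed in cyclic order, starting next to the edge or root corner by which the tip was reached. All earlier vertices of the path have been deleted from the graph being tested, and the explored curve joins the tip to $\partial$. So every tested edge is on the outer face of its current graph.

The two matchings remain conditionally independent. Thus \eqref{step} and \eqref{bounds} hold for the conditional means $m_t,m_t'$ and covariance $C_t$ of $\Theta(c)$ and $\Theta(c')$. The answers to the tests are determined by the path. So $m_t$ is the conditional probability that $c\subset\Lambda$, and similarly for $m'_t$. In particular $B_t=2-m_tm_t'$ lies in $[1,2]$.

Put $\lambda=1/8$. We have $B_{t+1}=B_t-\xi(\mu m_t'+\mu'm_t)-\xi^2\mu\mu'$. Writing $\E_t$ for conditional expectation and using \eqref{bounds},
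\begin{align*}
\E_t\big[e^{-\lambda\xi\Delta}B_{t+1}\big]
&\le B_t(1+\lambda^2v\Delta^2)+2\lambda v|\Delta|(|\mu|+|\mu'|)-e^{-\lambda}q_t\\
&\le B_t+(2\lambda^2+4\lambda-e^{-\lambda})\,q_t\\
&\le B_t-2\lambda q_t\ \le\ B_te^{-\lambda q_t}.
\end{align*}
By \eqref{step}, $e^{-\lambda C_t}B_t$ is a supermartingale.

On $\mathcal S$ no loop surrounds both corners. So on this event the final values are $C_t=0$ and $B_t=2$. Therefore $\PP(\mathcal S)\le e^{-C_0/8}$. Now $C_0$ is the sum of the covariances in the two models, and both are nonnegative. So $\E[h(c)h(c')]\le C_0$, and the theorem follows from \eqref{sep}.
\end{proof}

\section{Height function and Gaussian free field}

We return to the original domains $\Omega_n$ and $\Omega$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Extend $\Phi_n$ continuously along the edges and over the faces not touching the boundary, so that each such face $f$ is mapped into $P_f$. By Lemma~\ref{reg}(a), the extension tends to the identity on compact subsets of $\Omega$. By Brouwer's theorem, each point $z$ of a compact subset then lies in $P_f$ for some face $f$ at distance $o(1)$ from $z$, uniformly in $z$. So by part (i), the correlation functions of $\hat h_n$ converge uniformly on compact sets of distinct points.

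Let $\Gamma_n(z,z')=\E[\hat h_n(z)\hat h_n(z')]$. Let $L$ bound the diameters of $\Omega$ and of the range of $\Phi_n$. We claim that
\begin{equation}\label{dom}
0\le\Gamma_n(z,z')\le1+8\log\frac{2L}{|z-z'|}\qquad(z,z'\in\Omega).
\end{equation}
Let $f,f'$ be the faces chosen for $z,z'$. At most one loop in \eqref{loops} separates two corners of $f$, namely the loop through the black vertex $f$. If $f$ or $f'$ touches the boundary, this gives $\Gamma_n\le1/2$. Otherwise, by convexity, there are vertices $x$ of $f$ and $x'$ of $f'$ with
\[
|z-z'|\le|\Phi_n(x)-\Phi_n(x')|\le L\|\omega_x-\omega_{x'}\|.
\]
The second inequality holds because $\Phi_n$ is harmonic. Moving the two corners to $x$ and $x'$ changes the covariance by at most $1$. So Theorem~\ref{logb} gives \eqref{dom}. By dominated convergence,
\begin{equation}\label{L1}
\Gamma_n\to\pi^{-1}G_\Omega\quad\text{in }L^1(\Omega\times\Omega).
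\end{equation}

Fix a bounded $\psi$, an integer $k\ge2$ and $\epsilon>0$. There are functions $\psi_1,\dots,\psi_k$ with pairwise disjoint compact supports in $\Omega$ such that $|\psi_j|\le k|\psi|$ and $\E\mathcal F(\psi-\psi_j)^2<\epsilon^2$. To find them, note that
\[
k\psi(z)\,\one\{\lfloor N\operatorname{Re}z\rfloor\equiv j\bmod k\}
\]
tends weakly to $\psi$ in $L^2(\Omega)$ as $N\to\infty$, and that the Green's operator is compact. Take $N$ large, and then restrict to large compact subsets of the open strips.

Put $X=\int\hat h_n\psi$ and $X_j=\int\hat h_n\psi_j$. By \eqref{L1}, $\limsup_n\|X-X_j\|_{L^2}\le\epsilon$. By \eqref{L1} and Lemma~\ref{mom}, the $L^{2k-2}$ norms of all these variables are bounded independently of $n$ and $\epsilon$. H\"older's inequality gives
\[
\limsup_n\big|\E X^k-\E[X_1\cdots X_k]\big|\le C\epsilon,
\]
and the same bound holds for the limiting field. Since the supports are disjoint, $\E[X_1\cdots X_k]$ converges to its Gaussian value. Hence all moments of $X$ converge, and $X\to\pi^{-1/2}\mathcal F(\psi)$ in law.

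Finally let $0<s<1$. The kernel of $(1-\Delta)^{-s}$ is $O(|z-z'|^{2s-2})$, so \eqref{dom} bounds $\E\|\hat h_n\|_{H^{-s}}^2$ uniformly in $n$. For distributions supported in $\overline\Omega$, the embedding $H^{-s/2}\subset H^{-s}$ is compact. This gives tightness for every $s>0$ and completes the proof.
\end{proof}

The proof also gives an exact criterion for an arbitrary drawing. Under Assumption~\ref{ip}, all moments of $\int_\Omega h_n\psi$ converge to their Gaussian values for every bounded $\psi$ if and only if
\[
\operatorname{Var}\int_\Omega h_n\to\frac1\pi\iint G_\Omega .
\]
Indeed, the covariances are nonnegative and converge pointwise. By Scheff\'e's lemma the condition gives \eqref{L1} for $h_n$, and the moment argument applies unchanged.

\begin{proof}[Proof of Corollary~\ref{iso}]
Let $\Omega_\delta\subset\Omega$ be a thin simply connected neighborhood of the union of faces. Take as network the dual graph, with its edges cut at $\partial\Omega_\delta$. Give an edge of half-angle $\theta$ the conductance $\tan\theta$, and put the root at the removed vertex. Its double graph is the one in the statement. Its weights differ from the critical ones only by a factor at each vertex, which does not change the law.

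Write the rhombus sides at a vertex $x$ as $\delta e^{i\alpha_j}$, in counterclockwise order. The edges from $x$, before cutting, are $y_j-x=\delta(e^{i\alpha_j}+e^{i\alpha_{j+1}})$, with $2\theta_j=\alpha_{j+1}-\alpha_j$. As in \cite{CS},
\[
\tan\theta_j\,(y_j-x)^m=-i\delta^m\big(e^{im\alpha_{j+1}}-e^{im\alpha_j}\big)\qquad(m=1,2).
\]
Both expressions sum to zero over $j$. So the walk is a martingale with isotropic conditional covariance and steps at most $2\delta$. By the martingale central limit theorem, it converges to Brownian motion up to a time change.

The stopped walk converges too. Indeed, Brownian motion makes arbitrarily small loops around its exit point from $\Omega$ just after reaching it, and the complement of $\Omega$ is connected. The identity, with the uncut ends as boundary values, gives harmonic coordinates. So Theorem~\ref{main}(ii) applies with $\hat h_\delta=h_\delta$.
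\end{proof}

\begin{proof}[Proof of Proposition~\ref{cex}]
Start from the grid $n^{-1}\mathbb Z^2$ in the unit square. Inside one central face, draw $n^5$ concentric squares with sides parallel to the axes and of lengths between $1/(2n)$ and $1/n$. Join each to the next larger one, and the largest to the grid, by a diagonal segment. Use the north-east and south-west corners alternately. The walk observed on the grid is a simple random walk, and its excursions from the grid have diameter $O(1/n)$. So Assumption~\ref{ip} holds.

The spanning tree contains all the diagonal segments. It omits one uniformly chosen side of each inserted square, independently of everything else. This choice affects the matching only at the four white vertices of that square. So $h_n$ is a sum of independent terms, one for each inserted square and one for the grid.

The term of an inserted square is supported inside it and is bounded by $1$. Consider a square other than the smallest. On the smallest square its term equals $\pm1/2$, according to whether the branch coming from inside passes around the square on the left or on the right.

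Let $\psi=1$ near the center. Each of these terms contributes at most $n^{-2}$ to $\int h_n\psi$ in absolute value. Its covariances are nonnegative by \eqref{loops}, so its contribution has variance at least $n^{-4}/64$. The sum of these variances tends to infinity. By the central limit theorem and independence, $\int h_n\psi$ is not tight.
\end{proof}

\end{document}
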